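# Proximal Causal Inference without Conditional Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proximal causal inference (PCI) corrects for unmeasured confounding with proxies that obey conditional independence restrictions. Recent methods tolerate invalid proxies but keep some of these restrictions. We show that none is needed when the hidden confounder takes at most $r$ values: every proxy may affect the treatment, the outcome and the other proxies. We assume instead that the log-density of the proxies and the outcome regression have no interactions among more than $t$ proxies, and that proxies pointing in the expected direction outnumber those pointing against it by a margin $\gamma$. Once $\gamma$ exceeds a threshold depending only on $r$ and $t$, the average treatment effect (ATE) is nonparametrically identified at every law in the model. The threshold is polynomial in $r$ for smooth models. For generic laws with $t\ge2$, just $t+1$ continuous proxies suffice. The underlying result is a global identifiability theorem for finite mixtures of Markov random fields on the complete graph, including Ising models. We also obtain a uniformly asymptotically normal estimator that involves no proxy selection and no ill-posed equation. Counterexamples show that the threshold must grow at least like $rt$ and that finiteness of the confounder cannot be dropped.

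## 1 Introduction

Observational studies rarely record every common cause of treatment and outcome. More often they record many imperfect indicators of such a cause, such as laboratory values that reflect the severity of an illness. PCI uses these proxies to identify causal effects (Kuroki and Pearl, 2014; Miao, Geng and Tchetgen Tchetgen, 2018; Cui et al., 2024). It requires two groups of proxies that are independent given the hidden confounder, one excluded from the outcome and the other from the treatment. These restrictions are hard to defend, since a laboratory value may guide treatment, affect survival and influence other laboratory values.

Several recent papers relax them.

- Yu, Shi and Tchetgen Tchetgen (2025), our starting point, allow an unknown subset of the treatment confounding proxies to be invalid. They need a valid outcome confounding proxy and an additive bridge function. They leave open the case of invalid proxies of both types, as well as estimation by machine learning.
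- Rakshit, Shi and Tchetgen Tchetgen (2025) treat both types in linear models under a majority rule.
- Jung (2026) assumes that some block of proxies is conditionally independent of treatment.
- Saha, Bates and Shah (2026) consider a categorical confounder and let all proxies affect treatment and outcome. They require three proxies that are mutually independent given the confounder.

Each approach retains an exact conditional independence. The basic question is whether proxies can identify a causal effect when no such independence holds.

The same obstacle arises for finite mixtures. Nonparametric identifiability theorems use conditionally independent blocks (Kruskal, 1977; Hall and Zhou, 2003; Allman, Matias and Rhodes, 2009), or create such blocks by conditioning in a sparse graph (Gordon et al., 2023). Latent class models with interactions among the indicators have long been used (Hagenaars, 1988). For dense interactions, the results we know of concern dimension (Montúfar and Morton, 2017) or local identifiability of restricted Ising mixtures (Miao, Chen and Dobra, 2023).

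In this paper, we replace conditional independence by a bound on the order of interactions. We prove that sufficiently many relevant proxies then identify the mixture components, the class-specific outcome regressions and the ATE. The interaction graph may be complete, the interactions may be arbitrarily strong and nonlinear, and the proxies may be discrete or continuous. There is no exceptional set of laws, and we assume neither completeness nor the existence of a bridge function. For a finite-valued confounder, this gives a solution to both problems left open by Yu et al. (2025), even when no proxy is valid.

Section 2 presents the identification results and their limits. Section 3 develops estimation and inference, and Section 4 discusses what remains open. The appendices contain supporting lemmas and all proofs.

**Notation.** Let $[K]=\{1,\dots,K\}$ and $\operatorname{sgn}(0)=0$. For vectors $z,z'$ and $S\subseteq[K]$, let $z^S$ have coordinates $z_j'$ for $j\in S$ and $z_j$ otherwise. We call these $2^K$ points the vertices of the *box* $(z,z')$. We write $1_S$ for the indicator vector of $S$ and $\mathbb P_n$ for the empirical average.

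## 2 Nonparametric identification

### 2.1 Preliminaries

We observe $O=(Y,A,Z,X)$, where $Y$ is a real outcome, $A$ a binary treatment, $Z=(Z_1,\dots,Z_K)$ a vector of proxies and $X$ a vector of covariates. The confounder $U$ is unobserved. The target is $\tau^*=\mathbb E\{Y(1)-Y(0)\}$.

**Assumption 1** (Consistency and latent ignorability). $Y=Y(A)$, and for $a=0,1$, $\mathbb E|Y(a)|<\infty$ and $Y(a)\perp\!\!\!\perp A\mid U,Z,X$.

Let $Z_j$ take values in a Borel set $\mathcal Z_j\subseteq\mathbb R$ carrying a fixed probability measure $\mu_j$ that is not a point mass. Put $\mu=\mu_1\otimes\dots\otimes\mu_K$.

**Assumption 2** (Latent classes and positivity). $U\in[k]$ for an unknown $k\le r$. Given $X=x$, the triple $(U,A,Z)$ has a positive density $\exp f_u(z,a,x)$ with respect to the product of counting measure and $\mu$.

Write $m_u(z,a,x)=\mathbb E(Y\mid U=u,Z=z,A=a,X=x)$. Assumptions 1 and 2 give
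$$
\tau^*=\mathbb E\int\sum_{u,a}e^{f_u(z,a,X)}\{m_u(z,1,X)-m_u(z,0,X)\}\,d\mu(z).\tag{2.1}
$$
The observed law reveals the sums
$$
p_a(z,x)=\sum_u e^{f_u(z,a,x)},\qquad \rho_a(z,x)=\sum_u m_u(z,a,x)\,e^{f_u(z,a,x)}.\tag{2.2}
$$
Here $p_a$ is the density of $(A,Z)$ given $X$, and $\rho_a/p_a$ is the observed outcome regression. The problem is to separate these sums into their terms.

**Definition 2.1.** A function of $z$ has *order at most $t$* if it is a sum of functions, each depending on at most $t$ coordinates.

This notion is implicit in Yu et al. (2025). With at most $t$ invalid candidates, the conditional mean of their fortified bridge residual lies in the closure of the functions of order at most $t$. We keep the bound on the order and discard the requirement that any proxy be valid.

### 2.2 Nonparametric identification with no valid proxies

**Assumption 3** (Interaction order). For all $(u,a,x)$, the functions $f_u(\cdot,a,x)$ and $m_u(\cdot,a,x)$ have order at most $t$.

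Interactions with $U$, $A$ and $X$ are unrestricted. For $t=2$, the proxies follow an arbitrary pairwise Markov random field given $(U,A,X)$, and all of them may enter both the propensity score and the outcome regression. Assumption 3 also holds if an unknown set of at most $t-1$ proxies is invalid and, given that set and $(U,X)$, the others are mutually independent and independent of $(A,Y)$.

The proxies must carry information about $U$, and the class labels must have the same meaning in both treatment arms. One condition ensures both. For $u<v$ and $\delta=f_v(\cdot,a,x)-f_u(\cdot,a,x)$, define
$$
\Delta_j=\operatorname{sgn}(z_j'-z_j)\,\{\delta(z^{\{j\}})-\delta(z)\}.
$$
This is a log odds ratio between $U$ and $Z_j$ given $A$, $X$ and the other proxies.

**Assumption 4** (Net relevance). For all $u<v$, all $(a,x)$, and all $z,z'$ that differ in every coordinate, $\sum_{j=1}^K\operatorname{sgn}(\Delta_j)\ge\gamma$.

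Think of the classes as ordered by severity, with the proxies coded so that larger values should indicate greater severity. Assumption 4 asks that the proxies behaving in this way outnumber those behaving in the opposite way by $\gamma$. Any number of proxies may be irrelevant. Which proxies belong to which group is unknown and may vary with $(u,v,a,x,z,z')$.

Let $\mathcal M(r,t,\gamma)$ be the set of laws satisfying Assumptions 1–4, where $r,t,\gamma\ge1$. In the *smooth submodel*, each $\mathcal Z_j$ is an open interval on which $\mu_j$ has full support, and $f_u,m_u$ are infinitely differentiable in $z$.

#### 2.2.1 Identification at every law

**Theorem 2.1.**

(i) *There is a finite $N(r,t)$, not depending on $K$ or $\mu$, with the following property. If $\gamma>N(r,t)$, then any two laws in $\mathcal M(r,t,\gamma)$ with the same observed distribution have the same $k$ and, almost everywhere, the same $f_u$ and $m_u$. In particular, $\tau^*$ is identified by (2.1).*

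(ii) *In the smooth submodel, the same conclusion holds if*
$$
\gamma>12\,r\,t^2\,(3tr^2)^t .
$$

Theorem 2.1 rests on a structural result about sums of exponentials. For $\varepsilon\in\{0,1\}$, let
$$
R_\varepsilon=\mathbb R[w_1,\dots,w_K]\big/(w_1^2-\varepsilon w_1,\dots,w_K^2-\varepsilon w_K).
$$
We identify each element with its multilinear representative, which defines its degree. Exponentials are given by power series. The algebra $R_1$ consists of the real functions on $\{0,1\}^K$ and records values on a box. The algebra $R_0$ records mixed derivatives at a point. To *delete* a variable means to set it to zero.

**Theorem 2.2.** *For $\varepsilon\in\{0,1\}$ and $\ell,t\ge1$, there is a finite $N_\varepsilon(\ell,t)$, not depending on $K$, with the following property. Suppose that $P_i,g_i$ have degree at most $t$, that $g_i(0)=0$, and that*
$$
\sum_{i=1}^{\ell}P_i\,e^{g_i}=0\quad\text{in }R_\varepsilon .
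$$
*Then one can delete at most $N_\varepsilon(\ell,t)$ variables so that afterwards $\sum_{i:\,g_i=g}P_i=0$ for every $g$. Moreover, one can take $N_0(\ell,t)=6\ell t^2\{t\ell(\ell+1)/2\}^t$.*

Thus every identity between two mixtures becomes a term-by-term equality after boundedly many proxies are held fixed. A margin above that bound keeps the classes distinct and correctly ordered.

**Remark 2.1.** Without $(A,X,Y)$, Theorem 2.1 is a global identifiability theorem for mixtures of order-$t$ Markov random fields satisfying Assumption 4. Binary proxies with $t=2$ give mixtures of Ising models on the complete graph.

The direction in Assumption 4 serves only to fix labels. On a product of arbitrary sets, suppose that in each of two equal mixtures, every difference $f_v-f_u$ changes under more than $N(r,t)$ of the moves $z\to z^{\{j\}}$. The proof of Lemma B.1 then shows that the mixtures have the same number of components and the same unordered component values at $z$.

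#### 2.2.2 Identification at generic laws

The thresholds in Theorem 2.1 cover every law and are large. Typical laws need very few proxies.

Let $2\le t<K$ and let each $\mu_j$ be atomless. Fix a prime $q>(Kr)^2$, and let $V$ be the space of real functions of order at most $t$ on $[q]^K$. Independent draws $z^1,\dots,z^q$ from $\mu$ define a grid $\prod_j\{z_j^1,\dots,z_j^q\}$, which we identify with $[q]^K$. Lemma A.3 defines a Lebesgue null set $\mathcal N\subset V^r$. We call a law with $k=r$ *generic* if, for both $a$ and almost all $(x,z^1,\dots,z^q)$, the restriction of $(f_u(\cdot,a,x))_u$ to the grid lies outside $\mathcal N$.

For example, suppose that before normalization all $t$-way terms of the $f_u$ are independent Gaussian processes with strictly positive definite kernels. Their sums have a density on $V^r$ for almost every grid. By Fubini's theorem, the resulting law is generic with probability one.

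**Theorem 2.3.** *Let $2\le t<K$ and let each $\mu_j$ be atomless. If a law in $\mathcal M(r,t,1)$ is generic, then every law in $\mathcal M(r,t,1)$ with the same observed distribution has the same $\tau^*$ and, almost everywhere, the same $f_u$ and $m_u$.*

In particular, three continuous proxies with all pairwise interactions generically suffice for any number of classes. The competing law need not be generic.

#### 2.2.3 Limits of identification

**Proposition 2.1.**

(i) *For $r\ge2$ and $K=\gamma=2t(r-1)$, the ATE is not identified. This is so both for binary proxies and in the smooth submodel on $(0,1)^K$.*

(ii) *If $K\le t$, every law in $\mathcal M(r,t,\gamma)$ is observationally equivalent to one whose ATE is given by ordinary adjustment for $(Z,X)$.*

(iii) *If $U$ may take all integer values, the ATE is not identified for any $K$, even with $t=1$ and $\gamma=K$.*

Hence $N(r,t)\ge2t(r-1)$, the condition $K>t$ in Theorem 2.3 is sharp, and Theorem 2.1 fails for a countable confounder.

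## 3 Semiparametric theory and inference

### 3.1 A smooth identifying functional

Uniform inference calls for a quantitative form of Assumption 4.

**Assumption 5.** For known constants $B<\infty$ and $\eta>0$:

(i) $|Y|$, $|f_u|$ and $|m_u|$ are at most $B$;

(ii) $\mu_j\{\zeta:|\zeta-z_j|\ge\eta\}\ge\eta$ for all $j$ and $z_j$;

(iii) for all $u<v$ and $(a,x)$, whenever $\min_j|z_j'-z_j|\ge\eta$,
$$
\#\{j:\Delta_j\ge\eta\}-\#\{j:\Delta_j<0\}\ge\gamma .
$$

Let $\mathcal P$ be the set of laws in $\mathcal M(r,t,\gamma)$ satisfying Assumption 5. Write $o=(p_0,p_1,\rho_0,\rho_1)^\top$ and $s(z,z')=(\operatorname{sgn}(z_j'-z_j))_j$, and define
$$
\omega(z,z')=\prod_{j=1}^K\frac{1\{|z_j'-z_j|\ge\eta\}}{\mu_j\{\zeta:|\zeta-z_j|\ge\eta\}}.
$$

**Theorem 3.1.** *Let $\gamma>N(r,t)$. There are smooth, compactly supported functions $H_s$, $s\in\{\pm1\}^K$, depending only on $(K,r,t,\gamma,B,\eta)$, such that $\tau^*=\mathbb E\{T(o;X)\}$ throughout $\mathcal P$, where*
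$$
T(o;x)=\iint\omega(z,z')\,H_{s(z,z')}\big[\{o(z^S,x)\}_{S\subseteq[K]}\big]\,d\mu(z)\,d\mu(z').
$$

The integrand of (2.1) is therefore a fixed smooth function of observed quantities at finitely many points. Unlike a bridge equation, this inverse problem is well posed.

### 3.2 Estimation and inference of the average treatment effect

For a function $\bar o$, let $G_S(z,z',x)\in\mathbb R^4$ be the gradient of the integrand of $T(\bar o;x)$ with respect to $\bar o(z^S,x)$. With $J=(1-A,\,A,\,(1-A)Y,\,AY)^\top$, put
$$
\psi(z,x;\bar o)=\sum_{S\subseteq[K]}\int G_S(z^S,z^{[K]\setminus S},x)\,d\mu(z'),
$$
$$
\varphi(O;\bar o)=T(\bar o;X)+\psi(Z,X;\bar o)^\top J-\int\psi(z,X;\bar o)^\top\bar o(z,X)\,d\mu(z).
$$
We use cross-fitting (Chernozhukov et al., 2018). Split $n$ independent observations into two halves and compute an estimate $\hat o$ on each. Let $\hat\tau$ be the average of the scores $\varphi(O_i;\hat o)$, each using the estimate from the other half. Let $\|\cdot\|_2$ denote the norm of $L_2(\mu\otimes P_X)$.

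**Theorem 3.2.** *Let $\gamma>N(r,t)$, and suppose that $\|\hat o-o\|_2=o_P(n^{-1/4})$ uniformly over $\mathcal P$. Then, uniformly over $\mathcal P$,*
$$
\hat\tau-\tau^*=\mathbb P_n\{\varphi(O;o)-\tau^*\}+o_P(n^{-1/2}).
$$
*The influence function is bounded. Wald intervals based on the sample variance of the scores are asymptotically valid, uniformly over laws for which $\operatorname{Var}\varphi(O;o)$ is bounded away from zero.*

Only an observed density and an observed regression are estimated. Any learner meeting the rate condition may be used, and its output need not lie in the model. The number of classes is not estimated.

## 4 Discussion

For a finite-valued confounder, a bound on the order of interactions and a margin of relevant proxies can replace all the conditional independence restrictions of PCI. Our model does not contain that of Yu et al. (2025), who allow a general confounder and arbitrary dependence among the treatment confounding proxies. Proposition 2.1(iii) shows that some restriction on $U$ is unavoidable once all proxies may be invalid.

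Two questions remain. First, our worst-case thresholds are far from the lower bound $2t(r-1)$. The recursion for $N(r,t)$ yields a tower of exponentials, and we do not know whether a polynomial bound holds for binary proxies. Second, Section 3 uses this general threshold and obtains $H_s$ by an existence argument. A computationally convenient and semiparametrically efficient estimator is still needed.

## Appendix A. Details of the main paper

### A.1 Spread polynomials

For a nonzero polynomial $P$, let $\operatorname{top}(P)$ be its homogeneous part of highest degree. Call a nonzero multilinear polynomial *$M$-spread* if it is constant or if its top part contains $M$ monomials with pairwise disjoint supports. This notion and the degree reduction in Lemma A.2 follow Razborov and Viola (2013).

**Lemma A.1.** *Let $P\ne0$ be multilinear of degree at most $D$. Let $Q$ be $M$-spread of degree $d$, with $M>2D^d$. Then the multilinear part of $\operatorname{top}(P)\operatorname{top}(Q)$ is nonzero. It is therefore the top part of $PQ$ in both $R_0$ and $R_1$.*

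*Proof.* We may assume that $P$ and $Q$ are homogeneous, of degrees $p\ge1$ and $d\ge1$. In the ordinary polynomial ring, set $\|\sum_\alpha c_\alpha w^\alpha\|^2=\sum_\alpha\alpha!\,c_\alpha^2$. For forms $F,G$ of degrees $a,b$,
$$
\|F\|^2\|G\|^2\le\|FG\|^2\le\binom{a+b}{b}\|F\|^2\|G\|^2.\tag{A.1}
$$
The left side is Bombieri's inequality (Beauzamy et al., 1990). The right side follows from Cauchy–Schwarz.

Write $Q=\sum_S c_Sw_S$, where $w_S=\prod_{j\in S}w_j$, and take disjoint $S_1,\dots,S_M$ with $c_{S_l}\ne0$. The function
$$
\Lambda(\theta)=\log\sum_S c_S^2\,e^{\theta^\top1_S}-\frac1M\sum_{l=1}^M\theta^\top1_{S_l}
$$
is bounded below by $M^{-1}\sum_l\log c_{S_l}^2$. For $\kappa>0$, a minimizer of $\Lambda(\theta)+\kappa(1+|\theta|^2)^{1/2}$ has $|\nabla\Lambda|\le\kappa$. Replace each $w_j$ by $e^{\theta_j/2}w_j$ in both polynomials, which does not affect the claim. The gradient bound then gives
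$$
\|\partial_jQ\|^2\le(M^{-1}+\kappa)\|Q\|^2\quad\text{for all }j.
$$

Suppose that $PQ$ has no multilinear monomial. Each of its monomials $w^\alpha$ then satisfies $\sum_j\alpha_j(\alpha_j-1)\ge2$, so $\|PQ\|^2\le\frac12\sum_j\|\partial_j^2(PQ)\|^2$. We also have $\partial_j^2(PQ)=2\,\partial_jP\,\partial_jQ$ and $\sum_j\|\partial_jP\|^2=p\|P\|^2$. By (A.1),
$$
\|P\|^2\|Q\|^2\le2\sum_j\|\partial_jP\,\partial_jQ\|^2\le2p\binom{p+d-2}{d-1}(M^{-1}+\kappa)\|P\|^2\|Q\|^2 .
$$
The binomial coefficient is at most $p^{d-1}$. Letting $\kappa\to0$ gives $M\le2D^d$, a contradiction. ∎

A *formal sum* is an expression $\xi=\sum_iP_i[g_i]$ with coefficients $P_i\in R_\varepsilon$ and multilinear exponents satisfying $g_i(0)=0$. Terms with equal exponents are added, zero terms are dropped, and $[g][g']=[g+g']$. The *value* of $\xi$ is $\sum_iP_ie^{g_i}$. Theorem 2.2 says that a formal sum with value zero becomes the zero formal sum after few deletions.

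**Lemma A.2.** *Let $\xi$ have at most $\ell$ terms, exponents of degree at most $t$ and coefficients of degree at most $D$. One can delete at most $\ell M(t^2+2D^2)$ variables so that all remaining coefficients, and all differences of distinct remaining exponents, are $M$-spread.*

*Proof.* Suppose one of these polynomials has degree $d\ge1$ and is not $M$-spread. Take a maximal family of disjoint monomials in its top part and delete their variables. These number fewer than $dM$ and meet every top monomial, so the degree falls. Repeat as long as possible.

For each $d\in[t]$, call two original indices equivalent if their current exponents agree in all degrees $\ge d$. Deletion only coarsens this relation, and a step on a difference of degree $d$ merges two classes. So there are fewer than $\ell$ such steps for each $d$.

Each coefficient is a sum over a class of the relation with $d=1$. At most $2\ell-1$ such classes ever occur, and each is treated at most once in each degree $d\le D$. The total number of deletions is at most
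$$
\ell M\,t(t+1)/2+\ell M\,D(D+1)\le\ell M(t^2+2D^2).\qquad∎
$$

### A.2 Generic mixtures on a grid

We use three published facts about an irreducible variety $\mathcal X$ of dimension $d$ that spans a complex projective space $\mathbb P^L$. Let $\sigma_r$ denote its $r$th secant variety.

- **Terracini's lemma.** The dimension of $\sigma_r$ is that of the span of the tangent spaces at $r$ general points of $\mathcal X$.
- **The trisecant lemma.** If $r\le L-d$, the span of $r$ general points meets $\mathcal X$ only in those points. For both lemmas, see Chiantini and Ciliberto (2002).
- **Massarenti and Mella (2024, Theorem 1.5).** Suppose that $\dim\sigma_{r+1}=(r+1)d+r\le L$ and that the Gauss map of $\mathcal X$ is generically finite. Then a general point of $\sigma_r$ lies on a unique $(r-1)$-plane spanned by $r$ points of $\mathcal X$.

**Lemma A.3.** *Let $2\le t<K$, and let $q,V$ be as in Section 2.2.2. Let $\mathcal N$ be the set of $(f_u)\in V^r$ for which either of the following statements fails.*

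(a) *Up to order, $\sum_ue^{f_u}$ has only one representation as a sum of at most $r$ exponentials of elements of $V$.*

(b) *If $h_u\in V$ and $\sum_uh_ue^{f_u}=0$, then all $h_u=0$.*

*Then $\mathcal N$ has Lebesgue measure zero.*

*Proof.* Let $\mathcal X$ be the projective closure of $\{e^f:f\in V_{\mathbb C}\}$. Since $V$ is spanned by indicator arrays, this set is the image of a monomial map and is an algebraic torus. Thus $\mathcal X$ is irreducible, of dimension $d=\dim V-1$, with affine tangent space $e^fV_{\mathbb C}$ at $e^f$. It spans the ambient space because it contains all product arrays.

*The Gauss map is injective on the torus.* If $e^fV_{\mathbb C}=e^gV_{\mathbb C}$, then $h=e^{f-g}$ satisfies $hV_{\mathbb C}\subseteq V_{\mathbb C}$. In particular $h\in V_{\mathbb C}$. If $h$ is nonconstant, then on some box it has a top monomial $w_S$ with $1\le|S|\le t$. Choose $T$ disjoint from $S$ with $|T|=t+1-|S|$. Then $w_T$ has degree at most $t$, while $hw_T$ contains $w_{S\cup T}$, a contradiction.

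*The variety $\sigma_{r+1}$ has the required dimension.* Identify $[q]$ with $\mathbb Z/q$ and use the inner product of the uniform measure. The function
$$
\chi(z)=\exp\{2\pi i(z_1+\dots+z_K)^2/q\}
$$
and its powers lie in the torus, because $t\ge2$.

Since $t<K$, every Fourier frequency of an element $h\in V_{\mathbb C}$ has a zero coordinate. Hence $h$ is an orthogonal sum $\sum_{j=1}^Kh_j$, where $h_j$ does not depend on $z_j$. For $h,h'\in V_{\mathbb C}$ and $c\not\equiv0\pmod q$,
$$
|\langle\chi^ch_j,h_l'\rangle|\le q^{-1/2}\|h_j\|\,\|h_l'\|.
$$
For $j=l$, this follows by averaging over $z_j$, which produces a Gauss sum. For $j\ne l$, fix the other coordinates and use that the matrix $q^{-1/2}\chi^c$, indexed by $(z_j,z_l)$, is unitary.

Summing over $j$ and $l$ gives $|\langle\chi^ch,h'\rangle|\le Kq^{-1/2}\|h\|\|h'\|$. Therefore, for $h^{(u)}\in V_{\mathbb C}$,
$$
\Big\|\sum_{u=0}^r\chi^uh^{(u)}\Big\|^2\ge(1-rKq^{-1/2})\sum_{u=0}^r\|h^{(u)}\|^2 .
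$$
As $q>(Kr)^2$, these $r+1$ tangent spaces are independent. So are $r+1$ general ones, and $\dim\sigma_{r+1}=(r+1)d+r\le L$.

The cited results now show that a general point of $\sigma_r$ lies outside $\sigma_{r-1}$ and has a unique decomposition into $r$ points of $\mathcal X$. Thus (a) and (b) hold wherever a certain polynomial in the entries of $(e^{f_u})_u$, not identically zero on $V_{\mathbb C}^r$, is nonzero. Its restriction to $V^r$ is a nonzero analytic function, so its zero set is null. ∎

## Appendix B. Proofs of results from the main text

### B.1 Proof of Theorem 2.1

We use Theorem 2.2, which is proved independently in Section B.2. Fix $\varepsilon$, put $N=N_\varepsilon(2r,t)$, and fix $s\in\{\pm1\}^K$. Let $c_j(F)$ be the coefficient of $w_j$ in $F$. Call a family $(f_u)_{u\le k}$ in $R_\varepsilon$ *ordered* if $k\le r$, its members have degree at most $t$, and
$$
\sum_j\operatorname{sgn}\{s_jc_j(f_v-f_u)\}>N\quad\text{for all }u<v.\tag{B.1}
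$$

**Lemma B.1.** *Let $(f_u)_{u\le k}$ and $(\tilde f_u)_{u\le\tilde k}$ be ordered.*

(a) *If $\sum_ue^{f_u}=\sum_ue^{\tilde f_u}$, then $k=\tilde k$ and $f_u(0)=\tilde f_u(0)$ for all $u$.*

(b) *If $\sum_uh_ue^{f_u}=0$ with $\deg h_u\le t$, then $h_u(0)=0$ for all $u$.*

*Proof.* Move the constant terms of the exponents into the coefficients and apply Theorem 2.2. Let $F$ be the deleted set, so $|F|\le N$. By (B.1), each difference $f_v-f_u$ has more than $N$ nonzero linear coefficients. The polynomials $f_u-f_u(0)$ therefore remain distinct after deletion. This proves (b).

In (a), the polynomials $\tilde f_u-\tilde f_u(0)$ also remain distinct. Hence there is a bijection $\sigma$ such that $f_u=\tilde f_{\sigma(u)}$ after deletion, including constant terms. For $u<v$, the sum in (B.1) restricted to $j\notin F$ is still positive. If $\sigma(u)>\sigma(v)$, condition (B.1) for $\tilde f$ would make the same sum negative. So $\sigma$ is increasing and is the identity. ∎

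*Part (i).* Set $N(r,t)=N_1(2r,t)$, and take two laws with the same observed distribution. For each $a$ and almost every $x$, their sums (2.2) agree for $\mu$-almost every $z$. Fix such a pair $(a,x)$.

Under $\mu\otimes\mu$, each vertex $z^S$ has law $\mu$. Since no $\mu_j$ is a point mass, for almost every $z$ we can choose $z'$, different from $z$ in every coordinate, such that the sums agree at all vertices. A function of order at most $t$ restricts on this box to an element of $R_1$ of degree at most $t$. By Assumption 4, both families are ordered, with $s_j=\operatorname{sgn}(z_j'-z_j)$. Lemma B.1(a) gives $k=\tilde k$ and $f_u(z)=\tilde f_u(z)$.

It follows that $\sum_u(m_u-\tilde m_u)e^{f_u}=0$ almost everywhere. The same argument with Lemma B.1(b) gives $m_u=\tilde m_u$ almost everywhere.

*Part (ii).* By continuity, the sums now agree at every $z$. The map
$$
F\mapsto\sum_S\Big(\prod_{j\in S}\partial_j\Big)F(z)\,w_S
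$$
is Taylor expansion modulo $(w_1^2,\dots,w_K^2)$. It is an algebra homomorphism into $R_0$ that commutes with the exponential. It sends smooth functions of order at most $t$ to elements of degree at most $t$.

There is a dense open set on which all derivatives $\partial_j(f_v-f_u)$ and $\partial_j(\tilde f_v-\tilde f_u)$ have locally constant sign. For $z$ in this set, take a nearby $z'$ with all $z_j'>z_j$. Assumption 4 then gives (B.1) with $s=(1,\dots,1)$, because
$$
N_0(2r,t)=12rt^2\{tr(2r+1)\}^t\le12rt^2(3tr^2)^t<\gamma .
$$
Lemma B.1(a) and continuity give $f_u=\tilde f_u$. Lemma B.1(b) and continuity then give $m_u=\tilde m_u$. ∎

### B.2 Proof of Theorem 2.2

#### B.2.1 The case $\varepsilon=0$

We adapt the classical Wronskian method for exponential polynomials (Voorhoeve and van der Poorten, 1975).

Put $L=t\ell(\ell+1)/2$ and $M=2L^t$. Apply Lemma A.2 with $D=t$, which deletes at most $6\ell t^2L^t$ variables. Suppose that a nonzero formal sum $\sum_{i=1}^bP_i[g_i]$ remains.

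The Euler derivation $E=\sum_jw_j\partial_j$ multiplies a form of degree $d$ by $d$. It preserves the ideal $(w_1^2,\dots,w_K^2)$ and so acts on $R_0$. In the ordinary polynomial ring, define
$$
W=\det\big[(E+Eg_i)^{l}P_i\big]_{0\le l<b,\ 1\le i\le b},
$$
where $Eg_i$ acts by multiplication. Applying $E^l$ to the relation shows that, over $R_0$, this matrix annihilates the vector of units $(e^{g_i})_i$. Hence $W=0$ in $R_0$.

We claim that in the ordinary polynomial ring,
$$
\operatorname{top}(W)=\prod_i\operatorname{top}(P_i)\prod_{i<i'}\operatorname{top}\{E(g_{i'}-g_i)\}.\tag{B.2}
$$
Extend degree and top part to rational functions through numerator and denominator. The operator $E$ does not increase this degree. We prove (B.2) for nonzero rational $P_i$ by induction on $b$. The case $b=1$ is clear.

Let $y_i=P_ie^{g_i}$. The Wronskian with respect to $E$ equals $W\exp(\sum_ig_i)$ and satisfies
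$$
\operatorname{Wr}(y_1,\dots,y_b)=y_1^b\operatorname{Wr}\{E(y_2/y_1),\dots,E(y_b/y_1)\}.
$$
The coefficient of $e^{g_i-g_1}$ in $E(y_i/y_1)$ is
$$
E(P_i/P_1)+(P_i/P_1)\,E(g_i-g_1).
$$
Since $g_i-g_1$ is nonconstant, the second summand determines the top part. The induction hypothesis now gives (B.2).

Every factor in (B.2) is $M$-spread of degree at most $t$, and the total degree is at most $L$. Multiply the factors one at a time in $R_0$. Before each nonconstant factor, the partial product has degree at most $L-1$, so by Lemma A.1 it stays nonzero. Thus $\operatorname{top}(W)\ne0$ in $R_0$. The ideal is homogeneous, so $W\neq0$ in $R_0$, a contradiction. ∎

#### B.2.2 The case $\varepsilon=1$

The algebra $R_1$ has no nonzero derivations. We eliminate terms by substitution instead, in the spirit of Dedekind's proof of the independence of characters.

Consider formal sums with value zero that have at most $\ell$ terms, coefficients of degree at most $D$ (where $D\ge1$), and exponents of degree at most $t$. Suppose also that the homogeneous parts of degree $t$ of the exponents take at most $c$ distinct values. Let $\nu(t,c,\ell,D)$ be the least number of deletions that always suffices to make such a sum zero. We show that $\nu$ is finite by induction on $t$ and then on $c$. The theorem follows with $N_1(\ell,t)=\nu(t,\ell,\ell,t)$.

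For $t=0$, all exponents vanish and $\nu=0$. For $t\ge1$ and $c=1$, multiplication by $[-g_1]$ gives $\nu(t,1,\ell,D)\le\nu(t-1,\ell,\ell,D)$. For $c\ge2$, put
$$
\nu'=\nu(t,c-1,2\ell^2,2D),\qquad M=\ell^2(\nu'+t)+2D^D+1.
$$
We prove that
$$
\nu(t,c,\ell,D)\le\ell M(t^2+2D^2)+\nu'.\tag{B.3}
$$
Apply Lemma A.2 and call the result $\xi$. If its exponents have fewer than $c$ distinct parts of degree $t$, then $\nu'$ further deletions suffice. Otherwise $\xi=\xi_1+\dots+\xi_c$, where each $\xi_l$ is nonzero, its exponents share the degree-$t$ part $Q_l$, and the $Q_l$ are distinct. We show that this case cannot occur.

*Step 1: eliminating one group.* For a set $T$ of variables and $b\in\{0,1\}$, let $\mathsf S_T^b$ substitute $w_j=b$ for all $j\in T$. If an exponent acquires a constant term $\kappa$, remove it and multiply the coefficient by $e^\kappa$. This operation is a ring homomorphism of formal sums, and it agrees with substitution in their values.

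For each exponent $g$ of $\xi_1$ and each exponent $g'$ of $\xi_2$, choose an inclusion-minimal support $T=T(g,g')$ of a monomial of $g-g'$. Then
$$
|T|\le t\quad\text{and}\quad g(1_T)\ne g'(1_T).\tag{B.4}
$$
For each of these at most $\ell^2$ sets, form
$$
\zeta_T=\mathsf S_T^0\xi_1\cdot\mathsf S_T^1\xi-\mathsf S_T^1\xi_1\cdot\mathsf S_T^0\xi
=\sum_{l=2}^c\big(\mathsf S_T^0\xi_1\cdot\mathsf S_T^1\xi_l-\mathsf S_T^1\xi_1\cdot\mathsf S_T^0\xi_l\big).
$$
This sum has value zero, at most $2\ell^2$ terms, and coefficients of degree at most $2D$. All exponents in its $l$th summand have degree-$t$ part $(Q_1+Q_l)|_{w_T=0}$, where $w_T=0$ means that all variables in $T$ are deleted. By induction, $\zeta_T$ becomes zero after deleting a set $F_T$, disjoint from $T$, of size at most $\nu'$.

*Step 2: isolating two groups.* Let $F=\bigcup_T(T\cup F_T)$, so that $M-|F|>2D^D$. A superscript $0$ will denote deletion of $F$. A superscript $T$ will denote substitution of $1$ on $T$ and $0$ on $F\setminus T$.

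If $P$ is $M$-spread, then $P^0$ and $P^T$ are $(M-|F|)$-spread, and
$$
\operatorname{top}(P^0)=\operatorname{top}(P^T)=\{\operatorname{top}(P)\}^0.\tag{B.5}
$$
Indeed, each variable in $F$ meets at most one of the $M$ disjoint monomials, and a monomial meeting $F$ either vanishes or loses degree.

Each $Q_l-Q_{l'}$ with $l\ne l'$ is the top part of a difference of exponents, so the $Q_l^0$ are still distinct. The summands of $\zeta_T$ must therefore vanish separately after deletion of $F\setminus T$. In particular,
$$
\xi_1^0\,\xi_2^T=\xi_1^T\,\xi_2^0\quad\text{for every chosen }T.\tag{B.6}
$$

*Step 3: comparing leading terms.* Order the multilinear monomials by degree, breaking ties in a fixed way. Declare $g\succ\tilde g$ if the largest monomial of $g-\tilde g$ has a positive coefficient. This is a total order on exponents, it is compatible with addition, and it depends only on $\operatorname{top}(g-\tilde g)$.

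By (B.5), the exponents of $\xi$ remain distinct in $\xi^0$ and in every $\xi^T$, and their order is the same in all of these sums. Let $P[g]$ and $P'[g']$ be the terms of $\xi_1$ and $\xi_2$ that become largest. They do not depend on $T$, so we may take $T=T(g,g')$.

The largest exponents on the two sides of (B.6) have coefficients
$$
e^{g'(1_T)}\,P^0(P')^T\qquad\text{and}\qquad e^{g(1_T)}\,P^T(P')^0 .
$$
By Lemma A.1 and (B.5), the products $P^0(P')^T$ and $P^T(P')^0$ have the same nonzero top part. Both coefficients are therefore nonzero, and (B.6) makes them equal. Comparing their top parts gives $g(1_T)=g'(1_T)$, contrary to (B.4). This proves (B.3). ∎

### B.3 Proof of Theorem 2.3

Fix $a$ and an $x$ outside a null set. Every grid point has law $\mu$. So for almost every grid, the sums (2.2) of the two laws agree at all grid points, and the first law restricts to a point outside $\mathcal N$.

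By Lemma A.3(a), $\tilde k=r$ and $f_u=\tilde f_{\sigma(u)}$ on the whole grid for a permutation $\sigma$. Almost surely $z^1$ and $z^2$ differ in every coordinate. Assumption 4 with $\gamma=1$, applied to this pair under both laws, forces $\sigma$ to be increasing. Lemma A.3(b) then gives $m_u=\tilde m_u$ on the grid. Evaluating at $z^1$ and using (2.1) completes the proof. ∎

### B.4 Proof of Proposition 2.1

In (i) and (iii), there are no covariates and $A$ is a fair coin.

(i) We use a block version of the classical nonidentifiability of binomial mixtures (Teicher, 1963). Let $\mu_j$ be uniform on $\{0,1\}$ or on $(0,1)$. Split the proxies into $2r-2$ blocks of size $t$, with block sums $b_l(z)$. Put
$$
\pi_i(z)=\binom{2r-1}{i-1}\prod_{l=1}^{2r-2}\{1+i\,b_l(z)\},\qquad i\in[2r].
$$
The product has degree at most $2r-2$ in $i$, so its difference of order $2r-1$ vanishes. Hence $\sum_{u=1}^r\pi_{2u}=\sum_{u=1}^r\pi_{2u-1}$. Each $\log\pi_i$ has order at most $t$, and $\pi_{i'}/\pi_i$ is strictly increasing in every coordinate when $i'>i$.

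Let $Y(0)=0$ and $Y(1)=1\{U=1\}$. In the first law, give $(U,Z)$ a density proportional to $\pi_{2u}$ in both arms. In the second, use $\pi_{2u-1}$ in the control arm instead. Both laws lie in $\mathcal M(r,t,K)$ and have the same observed distribution. Their ATEs equal $\mathbb P(U=1)$ and differ, because $\pi_1<\pi_2$.

(ii) Keep the law of $(U,A,Z,X)$. Given these variables, draw each $Y(a)$ from the observed law of $Y$ given $(A=a,Z,X)$. The observed distribution is unchanged, and $m_u=\rho_a/p_a$ has order at most $K\le t$. The new law is in the model, and its ATE is the ordinary adjusted contrast.

(iii) The example is a variant of the indeterminate lognormal moment problem. For $z\in\{0,1\}^K$, $|z|=\sum_jz_j$, $u\in\mathbb Z$ and $\alpha\in\mathbb R$, let
$$
\pi_\alpha(u,z)\propto\exp\{(u+\alpha)|z|-(u+\alpha)^2/2\}=e^{|z|^2/2}\,e^{-(u+\alpha-|z|)^2/2}.
$$
This family has $t=1$ and $\gamma=K$. Since $|z|$ is an integer, the marginal law of $Z$ is proportional to $e^{|z|^2/2}$ for every $\alpha$.

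Use $\pi_0$ in the treated arm and $\pi_\alpha$ in the control arm. Set $Y(0)=0$ and $Y(1)=1\{U\ge0\}$. The observed law does not depend on $\alpha$. However, $\mathbb E\{Y(1)\mid A=0\}$ is continuous in $\alpha$, with limits $0$ and $1$ as $\alpha\to\pm\infty$. It therefore takes every value in $(0,1)$. ∎

### B.5 Proof of Theorem 3.1

Fix $s$. For $k\le r$, consider arrays $\theta=(f_{u,a},m_{u,a})_{u\le k,\,a\in\{0,1\}}$ of functions of degree at most $t$ on $\{0,1\}^K$. Let $\Theta_k$ contain those that are bounded by $B$ and satisfy Assumption 5(iii) at every vertex, with edges oriented by $s$. The count in that assumption is upper semicontinuous in $\theta$, so $\Theta_k$ is compact. Let $\Theta$ be the disjoint union of the $\Theta_k$, and let $\Phi(\theta)$ list the sums (2.2) at all vertices.

Any vertex can be made the origin by substitutions $w_j\mapsto1-w_j$, which preserve degree. Applying Lemma B.1(a) and then Lemma B.1(b) at every vertex shows that $\Phi$ is injective on $\Theta$.

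In each arm, the derivative of $\Phi$ in a direction $(\dot f,\dot m)$ is
$$
\Big(\sum_u\dot f_ue^{f_u},\ \sum_u(\dot m_u+m_u\dot f_u)e^{f_u}\Big).
$$
If it vanishes, Lemma B.1(b) gives first $\dot f=0$ and then $\dot m=0$. So $\Phi$ is an immersion at each point of $\Theta$.

Let $h(\theta)$ be the integrand of (2.1) at the vertex $0$. Near each $\theta_0\in\Theta$, the immersion has a smooth local left inverse. So $h=H_{\theta_0}\circ\Phi$ near $\theta_0$ for a smooth function $H_{\theta_0}$. By compactness and injectivity, this identity holds for every $\theta\in\Theta$ whose image lies in a small ball around $\Phi(\theta_0)$.

Cover $\Phi(\Theta)$ by finitely many such balls. A partition of unity gives a smooth, compactly supported $H_s$ with $H_s\circ\Phi=h$ on $\Theta$. Every box with $\omega(z,z')>0$ and sign vector $s$ yields a point of $\Theta$. Since $\int\omega(z,z')\,d\mu(z')=1$, the claim follows from (2.1). ∎

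### B.6 Proof of Theorem 3.2

Constants $C$ below are uniform over $\mathcal P$. Write $e=\bar o-o$. The map $(z,z')\mapsto(z^S,z^{[K]\setminus S})$ is an involution preserving $\mu\otimes\mu$. Hence the derivative of $T(\cdot\,;x)$ at $\bar o$ in the direction $e$ is $\int\psi(z,x;\bar o)^\top e(z,x)\,d\mu(z)$.

For bounded $g$, we have $\mathbb E\{g(Z,X)^\top J\mid X\}=\int g^\top o\,d\mu$. Therefore
$$
\mathbb E\varphi(O;\bar o)-\tau^*=\mathbb E\Big\{T(\bar o;X)-T(o;X)-\int\psi(z,X;\bar o)^\top e(z,X)\,d\mu(z)\Big\}.
$$
The weight $\omega$ and the second derivatives of $H_s$ are bounded, and every vertex has law $\mu$. Taylor's theorem gives
$$
|\mathbb E\varphi(O;\bar o)-\tau^*|\le C\|e\|_2^2.\tag{B.7}
$$

The functions $T$ and $\psi$ are bounded, $T(\cdot\,;x)$ is Lipschitz in $L_2(\mu)$, and
$$
|\psi(z,x;\bar o)-\psi(z,x;o)|\le C\sum_S\int|e(z^S,x)|\,d\mu(z').
$$
Also $J$, $o$ and the density of $Z$ given $X$ are bounded. Jensen's inequality yields
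$$
\mathbb E\{\varphi(O;\bar o)-\varphi(O;o)\}^2\le C\|e\|_2^2.\tag{B.8}
$$

Condition on the half of the sample used to compute $\hat o$. By (B.7), (B.8) and Chebyshev's inequality, the average of $\varphi(O;\hat o)-\varphi(O;o)$ over the other half is
$$
O_P\big(\|\hat o-o\|_2^2+n^{-1/2}\|\hat o-o\|_2\big)=o_P(n^{-1/2}),
$$
uniformly over $\mathcal P$. This proves the expansion.

Since $\varphi(O;o)$ is uniformly bounded, the Berry–Esseen theorem gives uniform asymptotic normality when its variance is bounded below. Finally, (B.8) gives uniform consistency of the sample variance of the scores. ∎
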